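\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Regular Black Holes:\\ A Rule for Universal Entropy Products and Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product of the inner and outer horizon entropies has been reported to be universal (mass independent) for some regular black holes and not for others, with no apparent rule. We find the rule for static, spherical, asymptotically flat charged black holes in $D\geq4$. For general quasi-topological gravity coupled to nonlinear electrodynamics, the product is universal if and only if the field energy is that of Maxwell theory, the Wald entropy obeys the area law, and the mass formula is the Reissner--Nordstr\"om one up to constant shifts of the mass and the squared charge. The same mass formula is necessary and sufficient, to all orders, for arbitrary higher-derivative corrections to Einstein--Maxwell theory that preserve parity and charge conjugation. We also show that universality conflicts with a mass-independent bound on the curvature. We then construct a theory whose static metrics are regular for every mass and charge and whose entropy product is exactly universal. In four dimensions the product is $\pi^2(Q^2+\ell^2)^2$, and both the thermodynamics method and the near-horizon formula give the central charge $6Q(Q^2+\ell^2)$.
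\end{abstract}

\tableofcontents

\section{Introduction}

A regular black hole (RBH) has horizons but no curvature singularity. The early examples \cite{Bardeen,Hayward} were postulated metrics, and can be sourced by nonlinear electrodynamics (NED) \cite{ABG,FanWang}. More recently RBHs have been obtained as vacuum solutions of quasi-topological gravities \cite{BCH,BCHM,BC,Bor1}, where their thermodynamics follows from an action \cite{Bor2}.

A non-extremal black hole (BH) with a regular centre has an inner horizon, so one can form the product $S_+S_-$ of the two entropies. For Kerr--Newman and many supergravity solutions this product does not depend on the mass \cite{AH,CGP}, a property called universality. Given the first law on both horizons, it is equivalent to $T_+S_+=T_-S_-$ \cite{CLZ}. When it holds, the thermodynamics method \cite{CXZ} assigns to each quantized charge $\mathcal N$ a dual conformal field theory (CFT) with
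\be\label{thermo}
c=\frac{6}{4\pi^2}\,\frac{\partial(S_+S_-)}{\partial\mathcal N}\,.
\ee

Universality is known to fail with a cosmological constant \cite{Visser}, in several higher-curvature theories \cite{Castro,CLP}, and for particular RBHs \cite{Pradhan}. There are criteria for the product over all roots, including unphysical ones, when the metric function is a Laurent polynomial \cite{ZG}. Golchin \cite{Golchin} surveyed a large number of RBHs, reported universality for a few, and checked (\ref{thermo}) for those against the asymptotic symmetry group (ASG) analysis. He concluded that there seems to be no rule separating the two kinds of solution. Recent work has treated further families: deformed Kerr interiors \cite{LOR}, central charges of black bounces \cite{Ye}, and disconnected branches in Einstein--Maxwell--scalar theory \cite{GJN}.

Here we take the theory itself as the unknown and solve the universality condition. In four dimensions the answer is
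\be\label{rule4}
2M=\sqrt{\frac S\pi}+\mu_0+(Q^2+b)\sqrt{\frac\pi S}\,,\qquad S_+S_-=\pi^2(Q^2+b)^2,
\ee
where $\mu_0$ and $b$ are constants of the theory. We prove this, and its version in every $D\geq4$, in two settings. Theorem \ref{t1} is exact in the couplings and covers general quasi-topological gravity with an arbitrary NED. Theorem \ref{t2} holds to all orders in a derivative expansion and allows non-minimal couplings.

The rule excludes the standard RBHs of NED and of quasi-topological gravity, but it does not exclude regularity. Theorem \ref{t4} gives a single theory with regular metrics for all $M$ and $Q$ and an exactly universal product. This comes at a cost. By Theorem \ref{t3}, the maximal curvature of a universal four-dimensional RBH with $-g_{tt}\leq1$ grows at least as $M^6$, and our solution shows that this power is optimal. We are not aware of an earlier classification, curvature bound or exact example of this kind.

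Section \ref{s2} introduces the theories and section \ref{s3} proves the rule. Sections \ref{s4} and \ref{s5} deal with non-universal and universal RBHs, and section \ref{s6} with central charges. We use units with $G=1$.

\section{Universality of entropy product in a fixed theory}\label{s2}

Universality compares BHs of different mass, so one must say what is held fixed. We fix the charges and all couplings in the action. These are the variations for which the ordinary first law holds; see \cite{Tosh} for a discussion of this point for RBHs.

Consider the metrics
\be\label{metric}
ds^2=-N(r)^2f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_{D-2}^2\,,\qquad N(\infty)=1 .
\ee
Let $\Omega$ be the area of the unit sphere, and define
\be
\begin{gathered}
n=D-3,\qquad \gamma=\frac{n+1}{n}>1,\qquad x=r^n,\\
\mu=\frac{16\pi M}{(n+1)\Omega},\qquad q^2=\frac{32\pi^2Q^2}{n(n+1)\Omega^2},\qquad s=\frac{4S}{\Omega}.
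\end{gathered}
\ee
We take $q\geq0$. The Reissner--Nordstr\"om (RN) solution has $f=1-\mu/x+q^2/x^2$, and the area law reads $s=x^\gamma$. For $D=4$ one has $x=r$, $\mu=2M$ and $q=Q$.

\vspace{2mm}
$\bullet$ {\bf Gravity}\\
A general quasi-topological gravity has second-order equations in spherical symmetry and vacuum solutions with $N=1$ \cite{Bor1,Bor2}; see also \cite{KMT}. Its spherical equations are fixed by one function $W(r,\chi)$, where $\chi=(\nabla r)^2$. Einstein gravity is $W=x(1-\chi)$. A two-dimensional action for these equations is
\be\label{action}
I=\frac{\Omega}{16\pi}\int d^2y\sqrt{-g_{(2)}}\,\big[s(r)R_{(2)}+G_2(r,\chi)-G_3(r,\chi)\Box r\big],
\ee
with
\be\label{sG}
\begin{gathered}
\frac{ds}{dr}=-(n+1)W_\chi(r,0),\qquad
G_3=(n+1)\int_0^\chi\frac{W_\chi(r,\xi)-W_\chi(r,0)}{\xi}\,d\xi,\\
G_2=(n+1)W_r+2\chi\frac{d^2s}{dr^2}-\chi\,\partial_rG_3 .
\end{gathered}
\ee
On (\ref{metric}) we have $\chi=f$, $NR_{(2)}=-(2N'f+Nf')'$ and $N\Box r=(Nf)'$. Integration by parts then gives
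\be\label{reduced}
I=\frac{(n+1)\Omega}{16\pi}\int dt\,dr\,N\frac{d}{dr}W(r,f).
\ee
The Wald entropy \cite{IW} of (\ref{action}) is $S=\Omega s/4$, in agreement with \cite{Bor2}. We allow any additive constant in $s$. Borissova \cite{Bor1} has shown that such two-dimensional Horndeski theories are spherical reductions of covariant $D$-dimensional metric theories, in general non-polynomial in the curvature and its derivatives. Our calculations need only (\ref{action}).

\vspace{2mm}
$\bullet$ {\bf Electrodynamics}\\
We add a minimally coupled NED with electric charge $Q$, or with magnetic charge $Q$ if $D=4$. By flux conservation its energy density is a function of $q/r^{n+1}$, which we write as
\be
\varrho=\frac{2\pi Q^2}{\Omega^2r^{2n+2}}\,k(q/x^\gamma).
\ee
Maxwell theory has $k=1$. At fixed charge this adds $-\Omega\int dt\,dr\,Nr^{n+1}\varrho$ to (\ref{reduced}). Varying $f$ and $N$ gives $N=1$ and
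\be\label{eom}
W(r,f)=\mu-\frac{q^2}{x}\,u(q/x^\gamma),\qquad u(\zeta)=\int_1^\infty k(\zeta/t^\gamma)\,\frac{dt}{t^2}.
\ee
Conversely, $k=u+\gamma\zeta\,du/d\zeta$. With $w(x)=W(r,0)$, the horizons are the roots of
\be\label{H}
\mu=H(x,q)\equiv w(x)+\frac{q^2}{x}\,u(q/x^\gamma).
\ee
The outer and inner horizons are the two largest roots $x_+>x_-$. Differentiating (\ref{eom}) at a horizon gives $\partial_rH=-W_\chi f'$. By (\ref{sG}) this is the first law $dM=\pm T_\pm dS_\pm$ at fixed $Q$, with $T_\pm=|f'(r_\pm)|/4\pi$.

\vspace{2mm}
$\bullet$ {\bf Assumptions}
\begin{itemize}
\item[(A1)] Horizons can occur only at $x>x_0$, for some $x_0\geq0$. There $W$ is smooth. For each $r$ it is defined on an interval of $\chi$ containing $[0,1]$, on which $W_\chi<0$ and $W$ is unbounded above. Also $W(r,1)=0$.
\item[(A2)] As $x\to\infty$, $dw/dx\to1$, and $W_\chi/x\to-1$ uniformly for $0\leq\chi\leq1$.
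\item[(A3)] The function $k$ is continuous on $[0,\infty)$ and $k(0)=1$.
\end{itemize}
Assumption (A1) says that flat space is a solution and that solutions do not end at a branch point between the horizons. The other two say that Einstein--Maxwell theory is recovered for large radii and weak fields. In particular $w/x\to1$ and $s/x^\gamma\to1$. No energy condition is assumed.

We call the product \emph{universal at charge $q$} if $s(x_+)s(x_-)$ has the same value $P(q)$ for all masses at which both horizons exist.

\section{The rule for universality}\label{s3}

We will use the operator
\be
\cD=\Big(x\frac{d}{dx}\Big)^3-x\frac{d}{dx}\,.
\ee
Its kernel is spanned by $x$, $1$ and $1/x$, and it changes sign under $x\to p/x$ for constant $p$.

\subsection{Quasi-topological gravity with nonlinear electrodynamics}

\begin{theorem}\label{t1}
Assume (A1)--(A3). The entropy product is universal at all sufficiently large charges if and only if, for some constants $\mu_0$ and $b$,
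\be\label{rule}
k\equiv1,\qquad s=x^\gamma,\qquad w=x+\mu_0+\frac bx\qquad(x>x_0).
\ee
It is then universal at every charge, and
\be\label{prod}
S_+S_-=\frac{\Omega^2}{16}\,(q^2+b)^\gamma .
\ee
\end{theorem}

\begin{proof}
If (\ref{rule}) holds, (\ref{H}) is a quadratic equation with $x_+x_-=q^2+b$. This gives (\ref{prod}).

For the converse we let $q\to\infty$ and evaluate $P(q)$ with the inner horizon at three different scales. We first locate the horizons. Fix $\zeta>0$ such that $k>0$ on $[0,\zeta]$, and put $x_\zeta=(q/\zeta)^{1/\gamma}$. Since $\gamma>1$, we have $x_\zeta\to\infty$ and $x_\zeta/q\to0$. Now
\be
\partial_xH=w'(x)-\frac{q^2}{x^2}\,k(q/x^\gamma).
\ee
Choose $0<\delta<1/2$ with $2\delta^2<\min_{[0,\zeta]}k$. On $[x_\zeta,\delta q]$ the subtracted term exceeds $2$, while $w'\to1$. On $[\delta q,\infty)$ the functions $w'$, $w/x$, $k$ and $u$ tend to $1$ uniformly. So for large $q$:
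\be\label{shape}
\begin{gathered}
\partial_xH<0\ \text{ on }[x_\zeta,q/2],\qquad H<3q\ \text{ on }[q/2,2q],\\
\partial_xH>0\ \text{ on }[2q,\infty).
\end{gathered}
\ee
Hence every $x\in[x_\zeta,q/2]$ with $H(x,q)>3q$ is the inner horizon of the BH with $\mu=H(x,q)$, and its outer horizon is the unique root above $2q$. By (A1), equation (\ref{eom}) determines $f$ all the way from this inner horizon to infinity. If $\mu/q\to\infty$, then $x_+/\mu\to1$.

\emph{Step 1: normalization.} Take $x_-=q/4$. Then $\mu/q\to17/4$, so $x_+/q\to4$. Therefore
\be\label{norm}
P(q)/q^{2\gamma}\to1 .
\ee

\emph{Step 2: the electrodynamics.} Take $x_-=x_\zeta$. Then $\mu x_\zeta/q^2\to u(\zeta)>0$. Thus $\mu/q\to\infty$ and $x_+x_-/q^2\to u(\zeta)$. Both radii diverge, so $P/q^{2\gamma}\to u(\zeta)^\gamma$, and (\ref{norm}) gives $u(\zeta)=1$. The same holds for all smaller $\zeta$, so $k=1$ on $[0,\zeta]$. Thus $k=1$ on every initial interval on which it is positive. By continuity $k$ cannot have a first zero, and so $k\equiv1$.

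\emph{Step 3: the entropy.} Fix any $x>x_0$. Now $k\equiv1$ and $w'$ is bounded on $[x,\infty)$. Taking $\delta$ smaller if needed, we get (\ref{shape}) with $x$ in place of $x_\zeta$. Take $x_-=x$. Then $\mu$ and $x_+$ are both asymptotic to $q^2/x$, so $P/q^{2\gamma}\to s(x)/x^\gamma$. By (\ref{norm}), $s(x)=x^\gamma$.

\emph{Step 4: the mass formula.} Universality now reads $x_+x_-=p(q)$, with $p=P^{1/\gamma}$. Fix $x_1>x_0$. For all large $q$, every $x$ near $x_1$ is an inner horizon, so $H(x,q)=H(p/x,q)$. That is,
\be
w(x)-w(p/x)=\frac{q^2x}{p}-\frac{q^2}{x}.
\ee
This is a functional equation of mean-value type \cite{SR}. Applying $\cD$ gives
\be
(\cD w)(p/x_1)=-(\cD w)(x_1).
\ee
The outer root $p(q)/x_1$ is simple, so it depends continuously on $q$, and it tends to infinity. Hence $\cD w$ equals $-(\cD w)(x_1)$ at all sufficiently large arguments. As $x_1$ was arbitrary, $\cD w$ is a constant equal to its own negative. So $\cD w=0$, and $w'\to1$ gives (\ref{rule}).
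\end{proof}

The rule fixes $W$ and $W_\chi$ at $\chi=0$ and says nothing about the rest of $W$. In section \ref{s5} we use this freedom to remove the singularity.

\subsection{General higher-derivative corrections}

We now drop minimal coupling and second-order equations. Consider
\be\label{eft}
I=\frac1{16\pi}\int d^Dx\sqrt{-g}\,\Big[R-F_{ab}F^{ab}+\sum_{j\geq1}\epsilon^jL_j\Big].
\ee
Here $L_j$ is any scalar polynomial in the Riemann tensor, $F_{ab}$ and their covariant derivatives, contracted with the metric and even in $F$. It has dimension $2j+2$, where $F$ and $\nabla$ count as one and the Riemann tensor as two.

For $\mu>2q>0$, the corrected electric RN solution and the Wald entropies of its two horizons are formal power series in $\epsilon$. Universality means that each coefficient of $S_+S_-$ is independent of $\mu$.

\begin{theorem}\label{t2}
In the theory (\ref{eft}) the entropy product is universal if and only if
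\be\label{massformula}
\mu=s^{1/\gamma}+\mu_0+(q^2+b)\,s^{-1/\gamma}
\ee
with constants $\mu_0$ and $b$. The product is then (\ref{prod}). Moreover $b\propto\epsilon^n$, while $\mu_0\propto\epsilon^{n/2}$ for odd $D$ and $\mu_0=0$ for even $D$.
\end{theorem}

\begin{proof}
\emph{Step 1: form of the solution.} Use ingoing coordinates,
\[
ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2_{D-2}.
\]
Write $F\propto r^{-1}\cE N\,dr\wedge dv$, normalized so that $\cE=q/r^n$ at $\epsilon=0$, and let $\vartheta=r\,d/dr$. In the frame formed by $\partial_v$, $\partial_r$ and unit vectors on the sphere, the metric and its inverse are polynomial in $f$ and $N^{\pm1}$. The components of a covariant tensor of dimension $m$ are therefore $r^{-m}$ times polynomials in $f$, $N^{\pm1}$, $\cE$ and their $\vartheta$-derivatives. The Gauss law and the $rr$ and ${}^v{}_v$ gravitational equations read
\be
\begin{gathered}
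(\vartheta+n)\cE=\sum_{j\geq1}\frac{\epsilon^jX_j}{r^{2j}},\qquad
\vartheta\log N=\sum_{j\geq1}\frac{\epsilon^jY_j}{r^{2j}},\\
(\vartheta+n)(1-f)=n\cE^2+\sum_{j\geq1}\frac{\epsilon^jZ_j}{r^{2j}}.
\end{gathered}
\ee
Here $X_j$, $Y_j$, $Z_j$ are such polynomials, and they vanish in flat space with $F=0$.

Put $y=\mu/r^n$ and $z=q/r^n$. We claim that for $j\geq1$ the $\epsilon^j$ terms of $\cE$, $\log N$ and $f$ are $r^{-2j}$ times polynomials in $y,z$ without constant term. Suppose this holds below order $j$. If we solve for $\cE$ first, each source at order $j$ has the same form. On $r^{-2j}$ times a monomial of degree $i\geq1$, the operators $\vartheta$ and $\vartheta+n$ have eigenvalues $-2j-ni$ and $-2j-n(i-1)$. Neither vanishes, so no logarithms arise. The homogeneous solutions only change $q$, $N(\infty)$ and $\mu$, which are held fixed. This proves the claim.

\emph{Step 2: form of the mass formula.} At order zero, $f=1-y+z^2$. So $f=0$ has a unique solution $y=1+z^2+\dots$ as a series in $\epsilon/r^2$, and its coefficients are polynomials in $z^2$. The Wald entropy density is a local polynomial of the kind just described. On a horizon it therefore gives $s=r^{n+1}(1+\dots)$, with a series of the same type. Define $\rho=s^{1/(n+1)}$ and invert this series for $r$. On both horizons we obtain
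\be\label{laurent}
\mu=\mathcal H(\rho)=\rho^n+\frac{q^2}{\rho^n}+\sum_{j\geq1}\sum_{i\geq0}a_{ji}\,\epsilon^jq^{2i}\rho^{\,n-2j-2ni}\equiv\sum_m\mathcal H_m\rho^m .
\ee
The $a_{ji}$ are numbers, and for each $j$ only finitely many are nonzero.

\emph{Step 3: inversion symmetry.} Universality means that $\rho_+\rho_-=p$, where $p=q^{2/n}+O(\epsilon)$ does not depend on $\mu$. Then $\mathcal H(\rho)-\mathcal H(p/\rho)$ vanishes at $\rho=\rho_+(\mu)$ for an interval of masses. Its lowest nonzero order in $\epsilon$ would be a Laurent polynomial vanishing on an interval. So it vanishes identically, and
\be\label{sym}
\mathcal H_{-m}=p^m\,\mathcal H_m\qquad\text{for all }m .
\ee
By (\ref{laurent}), $\mathcal H_m=0$ for $m>n$, and hence also for $m<-n$. For $|m|<n$ only $i=0$ contributes, so $\mathcal H_m$ is a number times $\epsilon^{(n-m)/2}$. If $0<m<n$, the two sides of (\ref{sym}) would start at different orders in $\epsilon$, so both vanish. What remains is $\mathcal H_n=1$, $\mathcal H_{-n}=q^2+a_{n0}\epsilon^n$ and, for even $n$, $\mathcal H_0=a_{n/2,0}\,\epsilon^{n/2}$. This is (\ref{massformula}).

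Conversely, (\ref{massformula}) is a quadratic equation for $s^{1/\gamma}$ whose roots have product $q^2+b$.
\end{proof}

The proof works unchanged modulo any power of $\epsilon$, so it gives a test at each order. As an example take $D=4$ and
\[
L_1=c_1\,\mathcal G+c_2\,R_{abcd}F^{ab}F^{cd}+c_3\,(F_{ab}F^{ab})^2,
\]
where $\mathcal G$ is the Gauss--Bonnet density. The first-order mass shift at fixed $S$ and $Q$ is $-\frac\epsilon4\int_\rho^\infty r^2L_1\,dr$, evaluated on RN \cite{RS}. There the three densities are $-4[(1-f)f']'/r^2$, $2Q^2f''/r^4$ and $4Q^4/r^8$. Integrating,
\be
2M=\rho+\frac{Q^2}{\rho}-\frac{\epsilon}{2\rho}\Big[4c_1-(4c_1+c_2)\frac{Q^2}{\rho^2}+\frac{7c_2+4c_3}{5}\frac{Q^4}{\rho^4}\Big]+O(\epsilon^2).
\ee
The product is universal at this order exactly when $c_2=-4c_1$ and $c_3=7c_1$. In that case $b=-2c_1\epsilon$.

\section{RBHs whose entropy product is not universal}\label{s4}

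\subsection{RBHs of Einstein gravity with nonlinear electrodynamics}

For Einstein gravity, Theorem \ref{t1} leaves only RN. A local version also covers Lagrangians with no Maxwell limit, such as those of the Bardeen and Hayward BHs.

\begin{proposition}\label{pned}
Let $W=x(1-\chi)$ and $s=x^\gamma$. Let $k$ be real analytic on $(0,\infty)$, with the integral in (\ref{eom}) convergent. Suppose two simple horizons have a mass-independent entropy product on some open set of $(\mu,q)$. Then $k$ is constant, so $f=1-\mu/x+kq^2/x^2$ and no BH of this form is regular.
\end{proposition}

\begin{proof}
Put $\xi=x/q^{1/\gamma}$, $\lambda=q^{2-2/\gamma}$ and $v(\xi)=u(\xi^{-\gamma})/\xi$. Then $H=q^{1/\gamma}[\xi+\lambda v(\xi)]$. Universality gives $\xi_+\xi_-=p(\lambda)$ with $p$ continuous. So on an open set of $(\xi,\lambda)$,
\be
\lambda\,[v(\xi)-v(p/\xi)]=p/\xi-\xi\neq0 .
\ee
This determines $\lambda$ from $\xi$ and $p$. Hence $p$ is not constant, and it ranges over an interval. Applying $\cD$ in the variable $\xi$ gives $(\cD v)(p/\xi)=-(\cD v)(\xi)$. Varying $p$ shows that $\cD v$ is constant on an interval, and therefore everywhere by analyticity. The constant equals its negative, so $\cD v=0$. Since $v\to0$ at infinity, $v\propto1/\xi$. Thus $u$ and $k$ are constant.
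\end{proof}

This applies to all three classes of Fan and Wang \cite{FanWang}. The members listed as universal in \cite{FanWang,Golchin} have $f=1-2Mr/(r^2+g^2)$ or $f=1-2Mr/(r+g)^2$, so that $r_+r_-=g^2$. However, $M=g^3/\alpha$ and $Q=g^2/\sqrt{2\alpha}$, where $\alpha$ is a coupling. Changing $M$ at fixed $g$ therefore changes both the theory and the charge. These members also have $f'(0)\neq0$, so their curvature diverges at the centre.

\subsection{RBHs of pure gravity}

The RBHs of \cite{BCH,BCHM} come from theories with
\be
W=r^{n+2}\,h\Big(\frac{1-\chi}{r^2}\Big),\qquad h(\psi)=\psi+\sum_{j\geq2}\alpha_j\psi^j,\qquad\alpha_j\geq0,
\ee
where $h$ diverges at the end of its interval of convergence. They satisfy (A1) and (A2). Here $W_\chi(r,0)=-x\,h'(r^{-2})$, so the area law in (\ref{rule}) requires $h'=1$. Thus no choice of nonzero $\alpha_j$, together with any NED obeying (A3), is universal at all large charges.

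\subsection{The rotating Bardeen, Hayward and Kerr-like BHs}

The usual rotating models have the G\"urses--G\"ursey form \cite{GG}
\be\label{gg}
ds^2=-\frac\Pi\Sigma(dt-a\sin^2\!\theta\,d\phi)^2+\frac\Sigma\Pi dr^2+\Sigma\,d\theta^2+\frac{\sin^2\!\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2,
\ee
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Pi=r^2+a^2-2r\,m(r)$. As in \cite{Golchin}, we use $J=Ma$ and $S_\pm=\pi(r_\pm^2+a^2)$.

Let $m=M\eta(r)$, where $\eta$ is a fixed continuous function with $0\leq\eta\leq Cr^3$ and $\eta(\infty)=1$. This includes the rotating Bardeen and Hayward BHs \cite{BM}, and the Kerr-like BH with $\eta=e^{-\ell/r}$ \cite{Ghosh}. At fixed $J$ and large $M$ we have $\Pi(M)<0$, while $\Pi>0$ at small and at large $r>0$. So both horizons exist and $r_+>M$. Every positive root obeys $r^2\leq2Mr\eta\leq2CMr^4$, so $r_-^2\geq1/(2CM)$. Hence
\be
S_+S_-\geq\frac{\pi^2M}{2C}\to\infty ,
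\ee
and none of these BHs is universal.

The universality found in \cite{Golchin} for the Kerr-like BH holds at first order in $\ell$. At that order the metric is the singular Kerr--Newman metric with $Q^2=2M\ell$.

\subsection{RBHs with a limiting curvature}

Markov's hypothesis \cite{Markov} asks for a bound on the curvature that does not depend on the mass. The next result shows that this conflicts with universality. It uses the first law but no field equations. We write $K=R_{abcd}R^{abcd}$.

\begin{theorem}\label{t3}
Consider four-dimensional BHs (\ref{metric}) with fixed charges and $M\to\infty$. Suppose that $dM=\pm T_\pm dS_\pm$ and that $S_+S_-=\cP>0$ is constant. Suppose also that the outer horizon approaches the Schwarzschild one, in the sense that $r_+\sim2M$, $T_+\sim1/(8\pi M)$ and $S_+\sim4\pi M^2$.
\begin{itemize}
\item[(i)] If $N(r_-)\leq1$, then $\sqrt{K(r_-)}\geq(8\pi^2+o(1))\,M^2/\cP$.
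\item[(ii)] If the centre is regular and $-g_{tt}\leq1$ for $r\leq r_-$, then $\max\sqrt K\geq(32\pi^4+o(1))\,M^6/\cP^2$.
\end{itemize}
\end{theorem}

The hypothesis of (i) holds when $N=1$. It also follows from the radial null convergence condition, which is $N'\geq0$.

\begin{proof}
The first laws and $d(S_+S_-)=0$ give $T_-=T_+S_+^2/\cP$. The inner surface gravity is therefore $\kappa=2\pi T_-\sim4\pi^2M^3/\cP$. Let $B=N^2f$, and let a dot denote $N^{-1}d/dr$. Then
\be\label{kre}
K=\ddot B^2+\frac{2\dot B^2}{N^2r^2}+\frac{2f'^2}{r^2}+\frac{4(1-f)^2}{r^4}.
\ee
At $r_-$ we have $\dot B=Nf'=-2\kappa$. So $\sqrt K\geq4\kappa/(Nr_-)\geq4\kappa/r_+$, which proves (i).

At a regular centre $\dot B=0$. Let $r_*$ be the last zero of $\dot B$ below $r_-$. On $[r_*,r_-]$ the function $B$ decreases from $B(r_*)\leq1$ to $0$. Integrating $d(\dot B^2)=2\ddot B\,dB$ over this interval gives $4\kappa^2\leq2\max|\ddot B|$. Hence $\max\sqrt K\geq2\kappa^2$, which proves (ii).
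\end{proof}

\section{RBHs whose entropy product is exactly universal}\label{s5}

\subsection{The static RBH}

Suppose a theory obeying (\ref{rule}) has a neutral, non-extremal BH with a regular centre. Then $f<0$ just inside the outer horizon and $f(0)=1$, so there is a second positive root. It follows that
\be\label{bpos}
b=x_+x_->0 .
\ee
Every positive $b$ can be realized, as we now show. Let $b=\ell^{2n}$ and define
\be\label{W}
W=x+\frac bx-\frac{x\,\chi}{\sqrt{1-\sigma\chi^2}}\,,\qquad \sigma=1-\frac{x^4}{(x^2+b)^2},
\ee
for $|\chi|<\sigma^{-1/2}$. The only new constant is the length $\ell$, and $\ell=0$ is Einstein gravity.

\begin{theorem}\label{t4}
Couple the theory (\ref{W}), with $s=x^\gamma$, to a Maxwell field. For every $\mu$ and $q$ the solution of the form (\ref{metric}) has $N=1$ and
\be\label{f}
f=\frac{\Delta}{\sqrt{x^4+\sigma\Delta^2}}\,,\qquad\Delta=x^2-\mu x+q^2+b .
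\ee
The metric is asymptotically flat with mass $M$. It has bounded curvature and a Minkowski core of class $C^4$. For $\mu>2\sqrt{q^2+b}$ it has exactly two horizons, and their Wald entropies obey (\ref{prod}).
\end{theorem}

\begin{proof}
For $x>0$ we have $0<\sigma<1$, $W(r,1)=0$ and $W_\chi=-x(1-\sigma\chi^2)^{-3/2}$. Also $\sigma=O(x^{-2})$ at infinity. So (A1), (A2) and (\ref{rule}) hold, with $x_0=\mu_0=0$. At fixed $r$, $W$ maps its domain one-to-one onto the real line. Equation (\ref{eom}) reads $f/\sqrt{1-\sigma f^2}=\Delta/x^2$, and its unique solution is (\ref{f}).

The radicand in (\ref{f}) is positive for $x>0$ and equals $(q^2+b)^2>0$ at $x=0$. Hence $f$ is analytic in $r$ on $[0,\infty)$, and its zeros are those of $\Delta$. At infinity $f=1-\mu/x+O(x^{-2})$. Near the centre $f>0$ and
\be\label{core}
f^{-2}=1+x^4\Big[\frac1{\Delta^2}-\frac1{(x^2+b)^2}\Big],
\ee
so $f=1+O(r^{4n})$. The curvature components $f''$, $f'/r$ and $(1-f)/r^2$ are thus bounded and vanish at $r=0$. The lowest odd power of $r$ in $f$ is at least $r^5$, so the metric is $C^4$ in Cartesian coordinates. The last statement follows from Theorem \ref{t1}.
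\end{proof}

Near a horizon $f=\Delta/x^2+O(\Delta^3)$. This gives a direct check:
\be
T_+S_+=T_-S_-=\frac{n\Omega}{16\pi}(x_+-x_-).
\ee
In four dimensions
\be
r_\pm=M\pm\sqrt{M^2-Q^2-\ell^2}\,,\qquad S_+S_-=\pi^2(Q^2+\ell^2)^2 .
\ee
The gauge field is that of a point charge, so regularity refers to the geometry. Charged RBHs with independent $M$ and $Q$ are known from other actions, for example \cite{CM}. The new feature of (\ref{f}) is its entropy product.

\subsection{Curvature of the static RBH}

Take $D=4$, $Q=0$, $\ell=1$ and $M\to\infty$. Since $W(r,f)=2M>0$, we have $f<1$ for $r>0$, and Theorem \ref{t3}(ii) applies. We show that $\sqrt K=O(M^6)$ everywhere, so the power in that theorem cannot be improved.

For $r\leq1/(4M)$ we have $\Delta\geq1/2$, and $r\Delta'$ and $r^2\Delta''$ are bounded. By (\ref{core}), $K$ is bounded there.

For $r\geq1/(4M)$ write $f=z/\sqrt{1+\sigma z^2}$ with $z=\Delta/r^2$. Then $|z|\leq1+6M/r$, $z'=O(M^3)$ and $z''=O(M^4)$. The partial derivatives of $f$ satisfy $|f_z|\leq1$, $|f_{zz}|\leq3$ and $f_\sigma=-f^3/2$, and $\sigma'$, $\sigma''$ are bounded. Since $\sigma^{-1/2}\leq1+r$,
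\[
|f|\leq\min(1+6M/r,\,1+r)=O(M^{1/2}).
\]
The chain rule gives $f''=O(M^6)$, $f'/r=O(M^4)$ and $(1-f)/r^2=O(M^{5/2})$. The claim follows from (\ref{kre}).

\subsection{A rotating RBH}\label{srot}

The four-dimensional metric has a rotating extension. In (\ref{gg}) take
\be\label{rot}
\Pi=r^2f+a^2\sigma f^3,\qquad f=\frac{\Delta}{\sqrt{r^4+\sigma\Delta^2}},\qquad\Delta=r^2-2Mr+a^2+Q^2+\ell^2,
\ee
with $\sigma$ as in (\ref{W}). It reduces to (\ref{f}) for $a=0$ and to Kerr--Newman for $\ell=0$. Like the rotating models in \cite{Golchin}, it is given as a geometry with entropy one quarter of the area. We do not derive it from an action.

At infinity $m(r)\to M$, so $J=Ma$. Near $r=0$ both $f$ and $\sigma$ are analytic and equal to $1+O(r^4)$. Hence
\be
2r\,m(r)=r^2(1-f)+a^2(1-\sigma f^3)=O(r^4).
\ee
Thus $m(0)=m'(0)=m''(0)=0$. For $m\in C^3$ this is the necessary and sufficient condition for the algebraic curvature invariants of (\ref{gg}) to stay finite at the ring \cite{TF}.

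The positive zeros of $\Pi$ are those of $\Delta$, and near them $\Pi=\Delta+O(\Delta^3)$. The areas, temperatures and angular velocities of both horizons are therefore those of Kerr--Newman with $Q^2\to Q^2+\ell^2$. In particular, both first laws hold at fixed $\ell$, and
\be\label{prodrot}
S_+S_-=\pi^2\big[(r_+r_--a^2)^2+a^2(r_++r_-)^2\big]=\pi^2\big[(Q^2+\ell^2)^2+4J^2\big].
\ee
This is exact in $\ell$.

\section{Central charges from the entropy product}\label{s6}

We compare (\ref{thermo}) with the standard ASG result \cite{GHSS,CXZ}, which is as follows. Suppose the extremal near-horizon metric contains the AdS$_2$ factor $-R^2d\tau^2+dR^2/R^2$ and the fibre $d\varphi+\nu R\,d\tau$, where $\varphi$ has period $2\pi$. Then
\be\label{asg}
c=\frac{6\nu S}{\pi},\qquad T_L=\frac1{2\pi\nu},
\ee
where $S$ is one quarter of the area. For a gauge field with unit charge $e$, the fibre is the Kaluza--Klein circle $d\varphi+eA$.

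Formula (\ref{asg}) comes from the Einstein surface charges, and it is the prescription applied to RBHs in \cite{Golchin}. We do not rederive it from (\ref{action}). In the higher-derivative theories where that calculation has been done, $S$ becomes the Wald entropy \cite{Aze}. By Theorem \ref{t1} the two choices coincide here.

\subsection{Central charge of the charged RBHs}

Take any theory obeying (\ref{rule}). With $\mathcal N=Q/e$, equations (\ref{thermo}) and (\ref{prod}) give
\be\label{cq}
c^Q=\frac{3e}{2\pi^2}\,\frac{\Omega^2}{16}\,\gamma\,(q^2+b)^{1/n}\,\frac{dq^2}{dQ}=\frac{6eQ}{n^2}\,(q^2+b)^{1/n}.
\ee

For the near-horizon calculation, (\ref{rule}) gives $W=w-xf+O(f^2)$. The extremal horizon is at $x_e^2=q^2+b$, and near it (\ref{eom}) gives
\be
f=\frac{(r-r_e)^2}{L^2}+O\big((r-r_e)^3\big),\qquad L=\frac{r_e}{n}.
\ee
Set $r=r_e+\lambda L^2R$ and $t=\tau/\lambda$, and let $\lambda\to0$. Up to a gauge transformation, the limit is
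\be
ds^2=L^2\Big(-R^2d\tau^2+\frac{dR^2}{R^2}\Big)+r_e^2d\Omega_{D-2}^2,\qquad A=\frac{4\pi QL^2}{\Omega\,r_e^{n+1}}\,R\,d\tau .
\ee
So $\nu=4\pi eQL^2/(\Omega r_e^{n+1})$ and $S=\Omega r_e^{n+1}/4$. Formula (\ref{asg}) gives $c=6eQr_e^2/n^2$, which equals (\ref{cq}).

The two methods thus agree for every universal theory in the class, in every dimension. For $D=4$ and $e=1$,
\be
c^Q=6Q\,(Q^2+b).
\ee
The value $6Q^3$ obtained for charged RBHs in \cite{Golchin} is the case $b=0$. By (\ref{bpos}), that value cannot occur in a theory of our class whose neutral BHs have a regular centre.

\subsection{Central charge of the rotating RBH}

For the metric of section \ref{srot}, equations (\ref{thermo}) and (\ref{prodrot}) give $c^J=12J$. At extremality $r_e=M$ and $\Pi''(r_e)=2$. The near-horizon limit is therefore that of Kerr--Newman, with $\nu=2aM/(M^2+a^2)$ and $S=\pi(M^2+a^2)$. Formula (\ref{asg}) gives
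\be
c^J=12Ma=12J .
\ee
This agreement needs no expansion in the regularization parameter.

\section{Conclusions}

Once the couplings are held fixed, universality of the entropy product follows a simple rule. For static BHs of a metric and one gauge field, under the hypotheses of Theorem \ref{t1} or \ref{t2}, it holds exactly when the mass formula is the RN one with constant shifts of the mass and the squared charge. The product and the central charge then depend on the theory through the single number $b$.

The familiar RBHs of NED and of quasi-topological gravity violate this rule. Regular solutions that obey it exist in every $D\geq4$, and we have given them in closed form. The obstruction lies in the limiting curvature rather than in regularity: in four dimensions universality makes the inner surface gravity grow as $M^3$, and under the hypotheses of Theorem \ref{t3} the curvature must grow with it.

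Our classification does not include scalar fields, which allow further universal families \cite{CGP,GJN}. For rotating charged BHs it gives a necessary condition, by setting $J=0$, but not a sufficient one. It also remains to find an action for the metric (\ref{rot}) and to study the stability of the inner horizons.

\end{document}
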